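# The relative van Est theorem beyond proper subgroupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a closed wide Lie subgroupoid of a Lie groupoid $G$. Salazar constructed a homotopy inverse to the relative van Est map when $K$ is proper and $G/K$ is diffeomorphic over the base to a vector bundle. We replace properness by the existence of a complete invariant metric, and the vector bundle condition by real acyclicity of the fibres of $G/K$. The theorem allows coefficients, has a version in every finite range of degrees, and gives continuous integration maps with normalized $K$-invariant values. None of its three hypotheses (invariant metric, completeness, acyclicity) can be omitted. The main tool is a Poincaré lemma for smooth families of complete Riemannian manifolds that is equivariant under all isometries between members of the family.

## 1. Introduction

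Manifolds are Hausdorff, second countable and of pure dimension. Let $G\rightrightarrows M$ be a Lie groupoid with source $s$ and target $t$. Let $K\subset G$ be a closed embedded Lie subgroupoid with the same base, and let $B\subset A$ be their Lie algebroids. The quotient $X=G/K$ is a manifold. The target induces a submersion $\pi:X\to M$, and the units induce a section $\sigma$.

For a representation $V$ of $G$, let $C^p(G,K;V)$ be the space of smooth cochains $f(g_1,\dots,g_p)\in V_{t(g_1)}$ satisfying
$$f(k_0^{-1}g_1k_1,\dots,k_{p-1}^{-1}g_pk_p)=k_0^{-1}f(g_1,\dots,g_p),\qquad k_i\in K.$$
For $p=0$ these are the $K$-invariant sections of $V$. A cochain is *normalized* if it vanishes whenever some $g_i$ lies in $K$. Let
$$C^p(A,K;V)=\Gamma\big(\wedge^p(A/B)^*\otimes V\big)^K$$
be the $K$-basic Chevalley–Eilenberg complex. Both complexes carry the $C^\infty$ topology. For trivial $V$ they were introduced in [S], together with the relative van Est map
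$$VE:C^\bullet(G,K;V)\to C^\bullet(A,K;V).$$

For $0\le n\le\infty$, call a manifold *$n$-acyclic* if it is connected and its de Rham cohomology vanishes in degrees $1\le q\le n$. *Acyclic* means $\infty$-acyclic.

### Previous results

* **Salazar** [S, Theorem 5.14] assumes that $K$ is proper and that there is a *tubular structure*: a diffeomorphism $A/B\cong X$ over $M$ taking the zero section to $\sigma$. She constructs a right inverse and homotopy inverse of $VE\circ\mathrm{Av}:C(G)\to C(A,K)$, where $\mathrm{Av}$ averages over $K$. If the tubular structure comes from a Cartan decomposition, this inverse has normalized $K$-invariant values and is multiplicative in cohomology. This builds on **Meinrenken–Salazar** [MS], who construct integration maps from a given fibrewise retraction.
* **Crainic** [C, Theorem 3] treats proper actions whose moment map is a submersion with $n$-acyclic fibres. For proper $K$, his theorem gives a map $H^p(G;V)\to H^p(A,K;V)$ that is bijective for $p\le n$ and injective for $p=n+1$.
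* **Lackman** [L] proves a van Est theorem for morphisms of Lie groupoids, which includes proper subgroupoids as a special case. **Nariman** [N] proves a version by homotopy descent for a class of infinite-dimensional groups, without using a maximal compact subgroup.

These theorems compute the absolute cohomology $H(G)$. It agrees with $H(G,K)$ when $K$ is proper [S, Theorem 2.6], but not in general. For example, if $G=K=\mathbb R$, then $H^1(G)=\mathbb R$ and $H^1(G,K)=0$.

### Results

A $K$-invariant metric on $A/B$ is the same as a $G$-invariant Riemannian metric along the fibres of $X$. Call it *complete* if every fibre $X_m$ is complete.

**Theorem A.** *Let $0\le n\le\infty$, and assume one of the following.*

* **(M)** *$A/B$ has a complete $K$-invariant metric, and the fibres of $X$ are $n$-acyclic.*
* **(C)** *There is a smooth, fibre-preserving, $K$-equivariant homotopy $\lambda_u:X\to X$, $u\in[0,1]$, with $\lambda_0=\sigma\pi$, $\lambda_1=\mathrm{id}$ and $\lambda_u\sigma=\sigma$.*

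*Then for every representation $V$ there are continuous linear maps*
$$R:C^p(A,K;V)\to C^p(G,K;V),\qquad E:C^{p+1}(G,K;V)\to C^p(G,K;V)\qquad(p\le n+1)$$
*such that $R$ has normalized values, $E$ preserves normalized cochains, and*
$$\delta R=Rd,\qquad VE\circ R=1\qquad\text{in degrees}\le n,$$
$$1-R\circ VE=\delta E+E\delta\qquad\text{in degrees}\le n+1.$$
*Consequently:*

1. *$VE:H^p(G,K;V)\to H^p(A,K;V)$ is bijective for $p\le n$ and injective for $p=n+1$. In degree $n+1$, its image consists of the classes whose associated invariant form is exact on every fibre of $X$.*
2. *If $n=\infty$, then $VE$ is a homotopy equivalence of Fréchet complexes, and $H^p(G,K;V)=0$ for $p>\operatorname{rank}(A/B)$. For trivial coefficients, $R$ induces an isomorphism of cohomology algebras.*

Every proper $K$ admits a complete invariant metric, and every invariant metric is complete when $M$ is compact (Lemma 5.1). In particular, an integration map with all the properties in Salazar's theorem exists without a tubular structure or a Cartan decomposition.

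**Corollary B.** *Let $K$ be proper and let the fibres of $G/K$ be acyclic. Then $VE\circ\mathrm{Av}:C(G;V)\to C(A,K;V)$ is a homotopy equivalence of Fréchet complexes. The cochain map $R$ is a right inverse with normalized $K$-invariant values. For trivial $V$ it is multiplicative in cohomology.*

Case (M) rests on the following theorem. For a submersion $\pi:X\to M$, write $X_x$ for the fibre through $x$. Let $\epsilon_x$ be the operator on $\Omega(X_x)$ that sends a function $f$ to the constant $f(x)$ and kills forms of positive degree. Smooth families of operators are defined in §2.

**Theorem C.** *Let $\pi:X\to M$ be any surjective submersion with a smooth Riemannian metric along its fibres. Suppose that every fibre is complete and $n$-acyclic. Then there is a smooth family of operators $h_x:\Omega^\bullet(X_x)\to\Omega^{\bullet-1}(X_x)$, $x\in X$, such that*
$$dh_x+h_xd=1-\epsilon_x\quad\text{in degrees}\le n,\tag{1}$$
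$$(h_x\omega)|_x=0\quad\text{for all }\omega,\tag{2}$$
*and $h_x\gamma^*=\gamma^*h_{\gamma x}$ for every isometry $\gamma$ from $X_x$ onto a fibre of $\pi$.*

The submersion need not be locally trivial, and the topology and isometry groups of its fibres may vary.

**What is new.** For proper $K$, the cohomological isomorphism is due to Crainic. The new part in that case is the continuous integration map and homotopy under acyclicity alone. For non-proper $K$, to my knowledge, the cohomological statement is also new.

Case (C) follows from a short argument with classical cones. The substance of the paper is case (M), where no contraction is given and averaging over $K$ is unavailable. Theorem C has non-equivariant predecessors: exactness of the fibrewise de Rham complex [B], and continuous primitives on a single manifold [AG, Theorem A.1].

Section 6 shows that no hypothesis in (M) can be omitted. In particular, a tubular structure does not suffice when $K$ is not proper.

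## 2. Preliminaries

### Homogeneous cochains

For a manifold $Y$, put $C^p(Y)=C^\infty(Y^{p+1})$, with
$$\delta F(x_0,\dots,x_{p+1})=\sum_i(-1)^iF(x_0,\dots,\widehat{x_i},\dots,x_{p+1}).$$
Call $F$ normalized if it vanishes whenever two consecutive arguments agree. The operator $c_xF=F(x,\cdot,\dots,\cdot)$ preserves normalized cochains and satisfies
$$\delta c_x+c_x\delta=1\quad\text{on }C^p(Y),\ p\ge1.\tag{3}$$

Define $\Lambda:C^p(Y)\to\Omega^p(Y)$ by
$$(\Lambda F)_x(v_1,\dots,v_p)=\sum_{\tau\in S_p}\operatorname{sgn}(\tau)\,\big(\partial^{(1)}_{v_{\tau(1)}}\cdots\partial^{(p)}_{v_{\tau(p)}}F\big)(x,\dots,x),$$
where $\partial^{(i)}$ differentiates in $x_i$. Thus $\Lambda(f_0\otimes\dots\otimes f_p)=f_0\,df_1\wedge\dots\wedge df_p$. Such products span a dense subspace, and checking on them gives
$$\Lambda\delta=d\Lambda,\qquad\text{and}\qquad(\Lambda F)|_x=(d\Lambda c_xF)|_x\ \text{ if }\deg F\ge1.\tag{4}$$

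Let $X^{[j]}$ denote the $j$-fold fibre product of $X$ over $M$. For $X=G/K$, the formula
$$F(a_0K,\dots,a_pK)=a_0\,f(a_0^{-1}a_1,\dots,a_{p-1}^{-1}a_p)$$
identifies $C^p(G,K;V)$ with the $G$-invariant smooth $V$-valued functions on $X^{[p+1]}$. Smoothness descends because $G\to X$ is a surjective submersion. This identification respects $\delta$ and normalization.

Likewise, left translation identifies $C(A,K;V)$ with the de Rham complex of $G$-invariant $V$-valued forms along the fibres of $X$; see [S, §5.4]. On $X_m$ these objects take values in the fixed vector space $V_m$. The formula for $VE$ in [S, Theorem 5.8] differentiates in the variables $a_1,\dots,a_p$. Hence **$VE$ is $\Lambda$ applied fibrewise**.

### Smooth families

Let $Y,Y'\to P$ be submersions, each with a vector bundle on its total space. For $b\in P$, let $T_b$ be a continuous linear map from smooth sections over $Y_b$ to smooth sections over $Y'_b$. We call $(T_b)$ a *smooth family* if, for every smooth map $P'\to P$, applying $T$ fibrewise takes smooth sections over $P'\times_PY$ to smooth sections over $P'\times_PY'$.

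Examples are $d$, $\delta$, $\Lambda$, $c_x$, $\epsilon_x$ and pullback by smooth fibre-preserving maps. Smooth families are closed under composition, base change, multiplication by smooth functions, and sums that are locally finite on $Y'$.

Using local frames, a smooth family also acts on sections with values in any vector bundle over $P$. Its action on global sections is continuous by the closed graph theorem, since point evaluations of the output are continuous.

We will also turn a parameter into a variable. Suppose $T$ is a smooth family over $M$ and $S$ is a smooth family over $X$. Then
$$\omega\longmapsto\big[(x,y)\mapsto(T_{\pi(x)}S_x\omega)(y)\big]$$
is a smooth family over $M$. Smoothness follows by using the parameter space $P'\times_MX$, and continuity again follows from the closed graph theorem.

## 3. From cones to integration

Call a smooth family $(h_x)_{x\in X}$ satisfying (1) and (2) an *$n$-cone*. The formula for $R$ below abstracts integration over iterated geometric cones [D, MS]. The construction of $E$ is the method of acyclic models.

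**Proposition 3.1.** *Suppose $X\to M$ has an $n$-cone that is equivariant under a given collection of diffeomorphisms between fibres. Then there are equivariant smooth families $R:\Omega^p(X_m)\to C^p(X_m)$ and $E:C^{p+1}(X_m)\to C^p(X_m)$, for $p\le n+1$, such that:*

1. *$R$ has normalized values and $E$ preserves normalized cochains;*
2. *$\delta R=Rd$ and $\Lambda R=1$ in degrees $\le n$;*
3. *$1-R\Lambda=\delta E+E\delta$ in degrees $\le n+1$.*

*Proof.* We first arrange that $h_x^2=0$ in degrees $\le n+1$. Omit the subscript $x$. By (1), $dhd=d$ in degrees $\le n$, so $h'=hdh$ again satisfies (1) and (2). Condition (2) gives $\epsilon h=0$. Therefore, in degrees $\le n$,
$$dhhd=(1-\epsilon-hd)hd=hd-hd=0.$$
Hence $h'h'=h(dhhd)h=0$ in degrees $\le n+1$. Replace $h$ by $h'$.

Let $R$ be the identity in degree $0$, and in higher degrees put
$$R\omega(x_0,\dots,x_p)=(h_{x_{p-1}}\cdots h_{x_0}\omega)(x_p).$$
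This is an equivariant smooth family. Its values are normalized by $h_x^2=0$ and (2). In positive degrees it satisfies $c_xR=Rh_x$.

We prove assertion 2 by induction on the degree $p$. For $p=0$, we have $Rd\omega(x_0,x_1)=\omega(x_1)-\omega(x_0)$ by (1), and $\Lambda R=1$ trivially. For $1\le p\le n$, equations (1) and (3) give
$$c_xRd\omega=Rh_xd\omega=R\omega-Rdh_x\omega=R\omega-\delta c_xR\omega=c_x\delta R\omega.$$
Since $x$ is arbitrary, $Rd\omega=\delta R\omega$. By (4), (1) and (2),
$$(\Lambda R\omega)|_x=(d\Lambda Rh_x\omega)|_x=(dh_x\omega)|_x=(\omega-h_xd\omega)|_x=\omega|_x.$$

Now put $T=1-R\Lambda$. It vanishes on $C^0$, preserves normalized cochains, and commutes with $\delta$ in degrees $\le n$. Set $E=0$ on $C^0$ and $C^1$, so that assertion 3 holds in degree $0$.

Let $1\le p\le n+1$, and suppose $E$ is defined up to $C^p$, with assertion 3 valid in degree $p-1$. Put $N=T-\delta E$ on $C^p$. On $C^{p-1}$,
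$$N\delta=\delta T-\delta(T-\delta E)=0.$$
For $F\in C^{p+1}$ define
$$(EF)(x_0,\dots,x_p)=(Nc_{x_0}F)(x_0,\dots,x_p).$$
This is an equivariant smooth family, and it preserves normalized cochains because $N$ and $c_{x_0}$ do. For $F\in C^p$, equation (3) gives $Nc_{x_0}\delta F=NF-N\delta c_{x_0}F=NF$. Thus $E\delta=N$, which is assertion 3 in degree $p$. ∎

## 4. Proof of Theorem C

Let $r$ be the fibre dimension. The case $r=0$ is trivial, so assume $r\ge1$. Call a function or a family of operators *natural* if it is preserved by all isometries between fibres.

Write $T_x=T_xX_x$, and let $D_x(\ell)\subset X_x$ be the closed ball of radius $\ell>0$ about $x$. By completeness there is a natural smooth map on the vertical tangent bundle,
$$e:T^\pi X\to X^{[2]},\qquad e(v)=(x,\exp_xv)\quad(v\in T_x).$$
It is proper on each closed disc bundle. By Hopf–Rinow, it maps the disc bundle of radius $\ell$ onto $\{(x,y):y\in D_x(\ell)\}$. This set is therefore closed, and its first projection to $X$ is proper.

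We construct homotopies on large balls by Hodge theory, patch them in $x$ using natural functions, and then let the radius tend to infinity. One may think of natural functions as functions on a space of pointed complete manifolds, as studied in [ABC], but we use no results about that space.

### 4.1. Natural neighbourhoods

A *natural neighbourhood* of $x_0\in X$ is a set $\{a>0\}$ containing $x_0$, where $a\in C^\infty(X)$ is natural. The intersection of two such neighbourhoods is again one: use $\theta(a)\theta(a')$, where $\theta\ge0$ is smooth and positive exactly on $(0,\infty)$.

**Lemma 4.1.** *Suppose each $x\in X$ is assigned a natural neighbourhood $U_x$ and a number $\ell_x>0$. There are points $x_i$ and a locally finite partition of unity by natural smooth functions $\psi_i$, with $\operatorname{supp}\psi_i\subset U_{x_i}$. There is also a natural smooth function $\tilde\rho>0$ such that $\tilde\rho\ge\ell_{x_i}$ wherever $\psi_i\ne0$.*

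*Proof.* Write $U_x=\{a_x>0\}$ with $a_x(x)=3$. By second countability, countably many sets $\{a_i>2\}$, where $a_i=a_{x_i}$, cover $X$. Choose a smooth $\alpha:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Put
$$\psi_i=\alpha(a_i)\prod_{j<i}\big(1-\alpha(a_j)\big),\qquad\tilde\rho=\sum_i\ell_{x_i}\prod_{j<i}\big(1-\alpha(a_j/2)\big).$$
On $\{a_j>2\}$, all terms with $i>j$ vanish and $\sum_i\psi_i=1$. If $\psi_i(x)\ne0$, then $a_j(x)<1$ for all $j<i$, so the $i$-th term of $\tilde\rho(x)$ equals $\ell_{x_i}$. ∎

The next lemma shows that a strict inequality on a ball persists on a natural neighbourhood.

**Lemma 4.2.** *Let $F\in C^\infty(X^{[2]})$ be natural, and suppose $F(x_0,\cdot)>0$ on $D_{x_0}(\ell)$. Then $F(x,\cdot)>0$ on $D_x(\ell)$ for all $x$ in a natural neighbourhood of $x_0$.*

*Proof.* Choose a smooth $\theta$ that equals $1$ on $(-\infty,0]$ and vanishes near the compact set $F(x_0,D_{x_0}(\ell))$. Define $f_x(v)=\theta(F(x,\exp_xv))$ on the Euclidean space $T_x$, and set
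$$\nu(x)=\sum_{j=0}^r\int_{|v|\le\ell}|\nabla^jf_x(v)|^2\,dv.$$
The derivatives and the measure are Euclidean. The function $\nu$ is natural and vanishes at $x_0$. Local orthonormal frames show that it is smooth.

The Sobolev inequality on the Euclidean disc gives $\sup_{|v|\le\ell}|f_x(v)|^2\le C\nu(x)$, with $C$ depending only on $r$ and $\ell$. On $\{1-C\nu>0\}$ we thus have $|f_x|<1$ on the disc. There $F(x,\cdot)>0$ on the image of the disc, which is $D_x(\ell)$. ∎

### 4.2. Natural kernels

Let $J(v)=\det\big((d_v\exp_x)^*d_v\exp_x\big)$. Choose a smooth $\chi:\mathbb R\to[0,1]$, supported in $(-1,1)$ and equal to $1$ near $0$. For $0<\tau\le1$ put
$$w_\tau(v)=\chi\big(|v|^2/\tau^2\big)\,\chi\big(2(J(v)-1)\big).$$
The map $e$ is proper on $\operatorname{supp}w_\tau$. It is a local diffeomorphism near that support, since $J\ge\frac12$ there. Hence the sums
$$\kappa_1(x,y)=\sum_{\exp_xv=y}w_1(v),\qquad L^\tau_x(y)=\sum_{\exp_xv=y}w_\tau(v)\,v\in T_x$$
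can be written, near each $(x,y)$, as finite sums over local inverses of $e$. They are smooth and natural.

**Lemma 4.3.** *There are natural smooth functions $\kappa_j\ge0$ on $X^{[2]}$, $j\ge1$, such that $\kappa_j(x,\cdot)$ is supported in $D_x(j)$, and the open sets $\{\kappa_j>0\}$ increase and exhaust $X^{[2]}$.*

*Proof.* Using the Riemannian density, define
$$\kappa_{j+1}(x,y)=\int_{X_x}\kappa_j(x,z)\,\kappa_1(z,y)\,dz.$$
The integrand is supported where $z\in D_y(1)$, a set proper over $X^{[2]}$. So $\kappa_{j+1}$ is smooth. Naturality and the support bound are clear.

Since $\kappa_1(y,y)>0$, the set $\{\kappa_{j+1}(x,\cdot)>0\}$ contains $\{\kappa_j(x,\cdot)>0\}$. The union of these sets is open and nonempty. If $y$ is in its closure, there are $j$ and $z$ with $\kappa_j(x,z)>0$ and $\kappa_1(z,y)>0$, so $\kappa_{j+1}(x,y)>0$. By connectedness the union is $X_x$. ∎

**Lemma 4.4.** *There are natural maps $L_x:X_x\to T_x$, jointly smooth on $X^{[2]}$, with $L_x(x)=0$ and with differential at $x$ equal to the identity.*

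*Proof.* Fix $x_0$, and take $\tau$ smaller than the injectivity radius at $x_0$. Then $L^\tau_{x_0}=\exp_{x_0}^{-1}$ near $x_0$. Let $H_x\in\operatorname{End}T_x$ be the differential of $L^\tau_x$ at $x$. On the natural neighbourhood $\{\det H_x>0\}$ of $x_0$, the maps $H_x^{-1}\big(L^\tau_x-L^\tau_x(x)\big)$ have the required properties. These properties are affine, so we can patch using Lemma 4.1. ∎

### 4.3. Homotopies on balls

We use Hodge theory in families. For a proper submersion with a smooth fibre metric, let $\Pi$ be the fibrewise harmonic projection and let $Q=d^*\mathcal G$, where $\mathcal G$ is the Green operator. Then $\Pi$ and $Q$ are smooth families, commute with isometries, and satisfy
$$dQ+Qd=1-\Pi,\qquad d\Pi=\Pi d=0.\tag{5}$$
Smoothness is the theorem of Kodaira and Spencer on smooth families of self-adjoint strongly elliptic operators whose kernels have constant dimension [KS]. Here these dimensions are locally constant by Ehresmann's theorem. Non-orientable fibres are handled by passing to orientation covers.

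**Lemma 4.5.** *Given $x_0$ and $\ell>0$, there are a natural neighbourhood $U$ of $x_0$, a number $\ell'>0$, and a natural smooth family $(S_x)_{x\in U}$ of operators of degree $-1$ on $\Omega(X_x)$ such that:*

* *(a) $(dS_x+S_xd)\omega=\omega-\epsilon_x\omega$ on $D_x(\ell)$ whenever $\deg\omega\le n$;*
* *(b) $S_x\omega=0$ whenever $\omega$ vanishes on $D_x(\ell')$.*

*Proof.* **Step 1: a closed manifold containing the ball.** Choose $j$ with $\kappa_j(x_0,\cdot)>0$ on $D_{x_0}(\ell)$. By Sard's theorem, choose a regular value $b>0$ of this function such that $\kappa_j(x_0,\cdot)>2b$ on that ball.

Apply Lemma 4.2 to $\kappa_j-2b$ with radius $\ell$, and to $(\kappa_j-b)^2+|d_y\kappa_j|^2$ with radius $j$. We obtain a natural neighbourhood $U$ of $x_0$ on which $\kappa_j(x,\cdot)>2b$ on $D_x(\ell)$ and $b$ is a regular value of $\kappa_j(x,\cdot)$. For $x\in U$ put
$$Z_x=\{(y,u)\in X_x\times\mathbb R:\ \kappa_j(x,y)=b+u^2\}.$$
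These closed manifolds are the fibres of a proper submersion over $U$. Give them the metrics induced from $X_x\times\mathbb R$.

The projection $\mathrm{pr}:Z_x\to X_x$ has image in $D_x(j)$. Over the open set $\{\kappa_j(x,\cdot)>b\}$ it has the section $i(y)=\big(y,\sqrt{\kappa_j(x,y)-b}\,\big)$. All these constructions are natural.

**Step 2: a larger one that kills homology.** The real homology of $Z_{x_0}$ is finite-dimensional, and the reduced real homology of $X_{x_0}$ vanishes in degrees $\le n$. Singular chains have compact support. So there is $\ell_1\ge j$ such that $\mathrm{pr}:Z_{x_0}\to D_{x_0}(\ell_1)$ is zero on reduced homology in degrees $\le n$.

Repeat Step 1 with $\ell_1$ to obtain $j'$, $Z'_x$, $\mathrm{pr}'$ and $i'$, and intersect the two neighbourhoods. The natural maps
$$\varphi_x=i'\circ\mathrm{pr}:Z_x\to Z'_x$$
are smooth in $x$ and satisfy $\mathrm{pr}'\circ\varphi_x=\mathrm{pr}$.

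Let $U_0$ be the set of $x\in U$ for which $\varphi_x$ is zero on reduced real homology in degrees $\le n$. It contains $x_0$ and is invariant under isometries. By Ehresmann's theorem and homotopy invariance, it is open and closed in $U$.

Write $U=\{a>0\}$. Choose a smooth $\theta\ge0$ vanishing on $(-\infty,a(x_0)/2]$ and positive at $a(x_0)$. The function equal to $\theta(a)$ on $U_0$ and to $0$ elsewhere is smooth and natural. So we may shrink $U$ and assume $U=U_0$.

**Step 3: the operator.** Let $Q,\Pi$ and $Q',\Pi'$ be the Hodge operators of $Z_x$ and $Z'_x$. Define
$$\widehat S_x=\big(\varphi_x^*Q'+Q\varphi_x^*\Pi'\big)\,\mathrm{pr}'^*:\ \Omega^\bullet(X_x)\to\Omega^{\bullet-1}(Z_x).$$
By (5),
$$d\widehat S_x+\widehat S_xd=\mathrm{pr}^*-\Pi\varphi_x^*\Pi'\,\mathrm{pr}'^*.$$
By Step 2, the last term vanishes in degrees $1,\dots,n$. In degree $0$ it has constant values, because $\varphi_x(Z_x)$ lies in a single component of $Z'_x$.

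Choose a smooth $\eta$ equal to $0$ on $(-\infty,3b/2]$ and to $1$ on $[2b,\infty)$. Set
$$S'_x\omega=\eta(\kappa_j(x,\cdot))\,i^*\widehat S_x\omega,\qquad S_x=(1-\epsilon_x)S'_x,$$
where $S'_x\omega$ is extended by zero to $X_x$. These are natural smooth families.

The cutoff equals $1$ near $D_x(\ell)$, so (a) holds in degrees $1,\dots,n$. For a function $f$, the difference $S'_xdf-f$ is constant on $D_x(\ell)$. Thus $S_xdf=f-f(x)$ there, which is (a) in degree $0$. Finally, $S_x\omega$ depends only on $\mathrm{pr}'^*\omega$, so (b) holds with $\ell'=j'$. ∎

**Lemma 4.6.** *For every natural smooth $\rho:X\to(0,\infty)$, there are a natural smooth $\rho'\ge\rho+1$ and a natural smooth family $(S_x)_{x\in X}$ satisfying (a) and (b) with radii $\rho(x)$ and $\rho'(x)$.*

*Proof.* At each $x_0$, apply Lemma 4.5 with $\ell=\rho(x_0)+1$, and intersect the resulting neighbourhood with $\{\rho<\ell\}$. Apply Lemma 4.1 to these neighbourhoods and the numbers $\ell'$. If $S^i$ is the family chosen at $x_i$, take $S_x=\sum_i\psi_i(x)S^i_x$ and $\rho'=\rho+1+\tilde\rho$. The coefficients $\psi_i(x)$ depend only on the base point $x$, so they commute with $d$. ∎

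### 4.4. Passing to infinite radius

Start with $\rho_1=1$ and apply Lemma 4.6 repeatedly. We get natural functions $\rho_j\ge j$ and natural families $S_j$ satisfying (a) and (b) with radii $\rho_j$ and $\rho_{j+1}$. Suppress $x$ and put
$$P_0=1-\epsilon,\qquad P_j=1-\epsilon-dS_j-S_jd\quad(j\ge1).$$
These operators commute with $d$ and kill constants.

Let $\deg\omega\le n$. By (a), $P_{j+1}\omega$ vanishes on $D_x(\rho_{j+1}(x))$. So does its differential, since this ball is the closure of its interior. Property (b) now gives
$$P_jP_{j+1}=P_{j+1}\quad\text{in degrees}\le n,\tag{6}$$
and the same identity is immediate for $j=0$.

Define
$$h^0=\sum_{j\ge0}P_jS_{j+1}\quad\text{in degrees}\le n+1,$$
and $h^0=0$ in higher degrees. For $j\ge1$, the output of the $j$-th term vanishes on $D_x(j)$. Thus on each open set $\{\kappa_i>0\}\subset X^{[2]}$ only the terms with $j<i$ contribute. By Lemma 4.3 the sum is locally finite, so $h^0$ is a natural smooth family. In degrees $\le n$, equation (6) gives the locally finite telescoping sum
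$$dh^0+h^0d=\sum_{j\ge0}P_j(1-\epsilon-P_{j+1})=\sum_{j\ge0}(P_j-P_{j+1})=1-\epsilon.$$
This is (1).

It remains to achieve (2). Let $\mathcal E$ be the Euler vector field on $T_x$. Regard $\alpha\in\wedge^qT_x^*$, $q\ge1$, as a constant form on $T_x$, and put
$$\zeta_x(\alpha)=\tfrac1q\,L_x^*(\iota_{\mathcal E}\alpha).$$
By Lemma 4.4, $\zeta_x(\alpha)|_x=0$ and $(d\zeta_x(\alpha))|_x=\alpha$. Define $W_x\omega=\zeta_x\big((h^0_x\omega)|_x\big)$ if $\deg\omega\ge2$, and $W_x\omega=0$ otherwise. Set
$$h=h^0-\epsilon h^0-dW+Wd.$$
This is a natural smooth family. It still satisfies (1), because $d\epsilon=0$ and $\epsilon h^0d=0$.

At the point $x$, the term $Wd\omega$ vanishes. The value of $h^0\omega$ at $x$ is cancelled by $\epsilon h^0\omega$ if $\deg\omega=1$, and by $dW\omega$ if $\deg\omega\ge2$. Hence (2) holds, and Theorem C is proved. ∎

## 5. Proofs of Theorem A and Corollary B

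*Proof of Theorem A.* In case (M), $G$ acts by isometries between the fibres of $X$. Theorem C gives a $G$-equivariant $n$-cone.

In case (C), for $x=aK$ define $\lambda^x_u(y)=a\lambda_u(a^{-1}y)$. This is independent of $a$ by $K$-equivariance. It is $G$-equivariant, and it is smooth in $(u,x,y)$ because $G\to X$ is a surjective submersion. It contracts $X_x$ to $x$ while fixing $x$. Its de Rham homotopy operator therefore satisfies (1) in all degrees, and also (2).

In both cases, apply Proposition 3.1. By §2, the resulting families act continuously on $G$-invariant $V$-valued cochains and forms. This gives $R$, $E$ and the stated identities.

The identities show that $VE$ is surjective in cohomology in degrees $\le n$. If $F$ is a cocycle of degree $\le n+1$ and $VE(F)=d\eta$, then $F=\delta(R\eta+EF)$. This proves injectivity.

By (3), a cocycle of degree $n+1$ is a coboundary on each fibre, so its image under $VE$ is exact on each fibre. Conversely, suppose an invariant $(n+1)$-form $\omega$ equals $d\eta_m$ on each $X_m$. On that fibre $R\omega=\delta R\eta_m$, so $\delta R\omega=0$ and $\Lambda R\omega=d\eta_m=\omega$. Thus $R\omega$ is an invariant cocycle with image $\omega$. No regularity of $\eta_m$ in $m$ is needed. This proves assertion 1.

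In assertion 2, only multiplicativity remains. The map $VE$ is multiplicative on normalized cochains [S, Theorem 5.10]. So for closed $\alpha$ and $\beta$, the cocycles $R\alpha\cup R\beta$ and $R(\alpha\wedge\beta)$ have the same image under $VE$. They are therefore cohomologous. ∎

A proper Lie groupoid $K$ has a smooth, left-invariant, properly supported system of probability measures $\mu_m$ on its target fibres; see [C] and [S, §2.3].

**Lemma 5.1.** *If $M$ is compact, every $K$-invariant metric on $A/B$ is complete. If $K$ is proper, a complete $K$-invariant metric exists.*

*Proof.* Fix an invariant metric and a compact set $M_0\subset M$. Unit-speed fibre geodesics starting in $\sigma(M_0)$ exist for a uniform positive time. By invariance, the same holds for those starting in $G\cdot\sigma(M_0)$. Hence any geodesic defined on a bounded interval and staying in $G\cdot\sigma(M_0)$ extends. Taking $M_0=M$ proves the first claim.

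Let $K$ be proper. Averaging gives an invariant metric $g_0$. Choose a proper smooth function $f_0:M\to[0,\infty)$ and put $f(m)=\int f_0(s(k))\,d\mu_m(k)$. This function is $K$-invariant, so $\hat f(aK)=f(s(a))$ is a $G$-invariant smooth function on $X$.

If $f(m)\le b$, then the $K$-orbit of $m$ meets the compact set $M_b=\{f_0\le b\}$. Hence $\{\hat f\le b\}\subset G\cdot\sigma(M_b)$. For the invariant fibre metric $g_0+d\hat f\otimes d\hat f$, the function $\hat f$ is bounded along every geodesic of finite length. By the first paragraph, this metric is complete. ∎

*Proof of Corollary B.* Theorem A applies by Lemma 5.1. It remains to recall why the averaging equivalence of [S, Theorem 2.6] is continuous and allows coefficients. On homogeneous cochains of $G$, put
$$\mathrm{Av}F(a_0,\dots,a_p)=\int F(a_0k_0,\dots,a_pk_p),$$
$$\mathcal PF(a_0,\dots,a_{p-1})=\sum_{i=0}^{p-1}(-1)^i\int F(a_0,\dots,a_i,a_ik_i,\dots,a_{p-1}k_{p-1}),$$
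where each $k_j$ is integrated against $\mu_{s(a_j)}$. Both operators are continuous, and $\mathrm{Av}$ is a cochain projection onto $C(G,K;V)$. Integrating the usual prism identity gives $\delta\mathcal P+\mathcal P\delta=\mathrm{Av}-1$.

Hence $VE\circ\mathrm{Av}\circ R=1$, and $E\circ\mathrm{Av}-\mathcal P$ is a homotopy between $1$ and $R\circ VE\circ\mathrm{Av}$. Multiplicativity follows because the inclusion $C(G,K)\subset C(G)$ preserves cup products. ∎

## 6. Examples and sharpness

**Proper pairs without a tubular structure.** Let $G\to\mathbb R$ be the deformation to the normal cone of $O(2)\subset SO(3)$. This is a bundle of Lie groups with fibre $SO(3)$ away from $0$ and fibre $O(2)\ltimes\mathbb R^2$ at $0$. Take $K=O(2)\times\mathbb R$. The fibres of $G/K$ are $\mathbb{RP}^2$ away from $0$ and $\mathbb R^2$ at $0$. There is no fibrewise contraction and no local triviality, but Corollary B applies.

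**Isometric actions.** Let any Lie groupoid $\Gamma\rightrightarrows N$ act on a surjective submersion $Y\to N$. Consider the pullback groupoid and its closed subgroupoid
$$G=Y\times_N\Gamma\times_NY\rightrightarrows Y,\qquad K=\{(\gamma y,\gamma,y)\}\cong\Gamma\ltimes Y.\tag{7}$$
The map $(y',\gamma,y)K\mapsto(y',\gamma y)$ identifies $G/K$ with $Y^{[2]}$, fibred by the first projection. Invariant cochains and forms are independent of the base point $y'$. So $VE$ becomes
$$\Lambda:C^\infty(Y^{[\bullet+1]})^\Gamma\to\Omega^\bullet(Y/N)^\Gamma,$$
where $\Omega(Y/N)$ denotes forms along the fibres.

If $\Gamma$ preserves a complete fibre metric and the fibres are acyclic, Theorem A makes this map a homotopy equivalence. The subgroupoid $K$ is proper only when the action is proper. Theorem A imposes no condition on the dynamics of $\Gamma$ on $N$.

We now test the three hypotheses in (M), using trivial coefficients. First, acyclicity is necessary for a statement that is stable under passing to action groupoids.

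**Proposition 6.1.** *Suppose $A/B$ has a complete invariant metric. The fibres of $G/K$ are $n$-acyclic if and only if, for every $G$-manifold $Y$, the van Est map of $(G\ltimes Y,K\ltimes Y)$ is an isomorphism in cohomology in degrees $\le n$.*

*Proof.* The quotient for this pair is $Y\times_MX\to Y$. It inherits the complete invariant metric, so Theorem A gives one implication.

Conversely, take $Y=s^{-1}(m)$, on which $G$ acts freely and transitively. The van Est map is then $\Lambda:C^\bullet(X_m)\to\Omega^\bullet(X_m)$. By (3), the first complex has cohomology $\mathbb R$, concentrated in degree $0$. Hence $X_m$ is $n$-acyclic. ∎

Second, the invariant metric cannot be omitted, even in the presence of a tubular structure.

**Proposition 6.2.** *There are a three-dimensional Lie group $G$ and a closed subgroup $K\cong\mathbb R$, with $G/K\cong\mathbb R^2$, for which $VE$ is not surjective on $H^2$.*

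*Proof.* Let $G=\mathbb R\ltimes\mathbb R^2$ be the universal cover of the group of orientation-preserving Euclidean motions. Its action on oriented lines lifts to the transitive action on $\mathbb R^2$ given by
$$(\alpha,v)\cdot(\theta,z)=\big(\theta+\alpha,\ z+v_1\cos(\theta+\alpha)+v_2\sin(\theta+\alpha)\big).$$
The stabilizer $K\cong\mathbb R$ of $o=(0,0)$ acts by the flow of $\xi=\sin\theta\,\partial_z$. The form $\omega=d\theta\wedge dz$ is invariant and closed.

The $K$-invariant covectors at $o$ are the multiples of $d\theta$. So all invariant $1$-forms are constant multiples of $d\theta$, and are closed. If $[\omega]$ were in the image of $VE$, we would therefore have $\omega=\Lambda F$ for an invariant cocycle $F$.

By (3) and (4), the $K$-invariant form $\beta=\Lambda c_oF$ would satisfy $d\beta=\omega$. Cartan's formula gives
$$0=\mathcal L_\xi\beta=\iota_\xi\omega+d(\beta(\xi))=d\big(\cos\theta+\beta(\xi)\big).$$
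But $\xi$ vanishes at $\theta=0$ and at $\theta=\pi$. The constant function $\cos\theta+\beta(\xi)$ would take both values $1$ and $-1$, a contradiction. ∎

Third, completeness cannot be omitted.

**Proposition 6.3.** *There is a pair $(G,K)$ with an invariant metric, and with all fibres of $G/K$ diffeomorphic to $\mathbb R^2$, for which $VE$ is not surjective on $H^2$.*

*Proof.* Take a flow on $S^1$ with exactly two fixed points $a,b$ and two open orbits $I_+,I_-$. Put
$$O_a=\mathbb R^2\setminus\big([-1,\infty)\times[-1,1]\big),\qquad O_b=\mathbb R^2\setminus\big((-\infty,1]\times[-1,1]\big).$$
Both sets are diffeomorphic to $\mathbb R^2$, and $O_a\cup O_b=\mathbb R^2\setminus[-1,1]^2$.

Let $Y\subset S^1\times\mathbb R^2$ be the open set with fibre $O_a$ over $a$, fibre $O_b$ over $b$, and fibre $\mathbb R^2$ elsewhere. The groupoid $\Gamma=\mathbb R\ltimes S^1$ acts on $Y$ through the first factor and preserves the Euclidean fibre metric. Form the pair (7).

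An invariant fibrewise form $\omega$ is constant along $I_\pm$, and so defines two forms $\omega_\pm$ on $\mathbb R^2$. By continuity at $a$ and $b$, they agree on $O_a\cup O_b$. For invariant $2$-forms we can therefore define
$$\mathcal I(\omega)=\int_{\mathbb R^2}(\omega_+-\omega_-).$$
By Stokes' theorem, $\mathcal I$ vanishes on differentials of invariant $1$-forms.

An invariant $2$-cocycle $F$ similarly defines cocycles $F_\pm$ on $\mathbb R^2$ that agree on $O_a^3\cup O_b^3$. Choose $o\in O_a\cap O_b$. The form $\beta=\Lambda c_o(F_+-F_-)$ vanishes on $O_a\cup O_b$, so it has compact support. Since $d\beta=\Lambda(F_+-F_-)$, we get $\mathcal I(\Lambda F)=0$.

Now take a $2$-form of integral $1$ with compact support in $(-1,1)^2$. Use it on the fibres over $I_+$, and use zero on all other fibres. This gives a smooth, closed, invariant fibrewise form $\omega$ on $Y$ with $\mathcal I(\omega)=1$. Its class is not in the image of $VE$. ∎
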